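\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Analysis of Graph-Based Diverse Similarity Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diverse similarity search asks for $k$ data points that are near a query and unlike one another, for instance because they have different colors. Anand et al.~\cite{AIK25} proved that a variant of the DiskANN graph answers such queries approximately in $O(k\log_\alpha(\Delta/\epsilon))$ greedy steps, where $\Delta$ is the aspect ratio of the data.

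We give a shorter, self-contained proof of their theorem, for the same algorithms and with the same bounds. The main observation is that if a point is too far from the query, then its excess distance is comparable to a distance between two data points. This one inequality replaces the three-case analysis of the original proof and makes the step count immediate. For general diversity metrics, one double count replaces both the exchange argument and the initialization argument. The proof also shows that the same graph can answer colorful queries faster by a factor of $k$.
\end{abstract}

\section{Introduction}

In nearest neighbor search, a set $P$ of $n$ points in a metric space $(X,D)$ is preprocessed so that points close to a query $q\in X$ can be found quickly. The closest points are often near-copies of one another~\cite{CG98}. A simple remedy is to give every point a \emph{color}, such as the seller of a product, and to ask for $k$ close points with different colors.

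Anand, Indyk, Krishnaswamy, Mahabadi, Raykar, Shiragur and Xu~\cite{AIK25} solved this problem with a \emph{graph-based} algorithm, building on DiskANN~\cite{JDS19} and its analysis by Indyk and Xu~\cite{IX23}. Their search holds $k$ points and repeatedly swaps the farthest one for an out-neighbor. Their analysis first compares the current set with an optimal one to bound a single swap. It then unrolls a recurrence for each point, and argues by contradiction that the swaps are spread evenly enough among the points. Finally, it turns an additive error into a multiplicative one, in three cases that depend on the distances from the query to the initial and optimal solutions. This suggests a question:
\begin{quote}\em
Is there one reason, valid for every query, why the search converges?
\end{quote}

\subsection{Our Results}

We give such a reason and use it to reprove the main theorem of~\cite{AIK25}. Below, $d$ is the doubling dimension of $P$, $\Delta$ bounds its aspect ratio, $\alpha>1$ is a constant parameter of the graph, and $0<\epsilon\le1$.

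\begin{theorem}[{\cite[Theorem 1.1]{AIK25}}]\label{thm:color}
Let $G$ be the graph built by Algorithm~\ref{alg:index}. For a query $q$, let $R$ be the least radius such that points of $k$ different colors lie within distance $R$ of $q$. After $O(k\log_\alpha\frac{\Delta}{\epsilon})$ steps, Algorithm~\ref{alg:search} holds $k$ points of different colors, each satisfying
\[
D(q,p)\le\left(\frac{\alpha+1}{\alpha-1}+\epsilon\right)R .
\]
A step takes time $\tilde O(k(8\alpha)^d\log\Delta)$, and $G$ takes space $O(nk(8\alpha)^d\log\Delta)$.
\end{theorem}

The proof is in Sections~\ref{sec:pre} and~\ref{sec:search}, and it uses no outside result. The packing bound and the one-step inequality~\eqref{eq:step} are those of~\cite{IX23,AIK25}, and we reprove them. The new part is Lemma~\ref{lem:descent}. It passes from one step to the final bound in a few lines, and it mentions neither colors nor the graph.

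\paragraph{Generalizations.}
The paper~\cite{AIK25} also allows an arbitrary diversity metric, with up to $k'$ similar points in the answer, in a primal and a dual form. Appendix~\ref{sec:general} proves both results with the same approximation factors. In addition, Corollary~\ref{cor:fast} shows that $G$ supports a colorful search whose time is near-linear in $k$, instead of quadratic.

\subsection{Related Work}

Abbar et al.~\cite{AAI13} obtained diverse near neighbors by keeping a small diverse subset of every hash bucket. The representatives of~\cite{AIK25} play a similar role. Recently, Chen et al.~\cite{CNX26} reduced colorful search to ordinary search on subsets of the colors. For $N$ colors, their deterministic reduction multiplies the query time by $O(k\log N)$ and the space by $O(\log N)$. This is a different data structure, and in general metrics its guarantee invokes the theorem of~\cite{IX23}, whose proof has the same three cases. We know of no other proof of Theorem~\ref{thm:color} than the original one.

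For search without colors, the guarantees of~\cite{IX23} were sharpened and extended to beam search in~\cite{GKSW25,AS26}. Our statement of Lemma~\ref{lem:hop} in terms of forbidden colors borrows the viewpoint of fault-tolerant spanners~\cite{LNS98,PST24}.

\section{Preliminaries}

\paragraph{Problem definition.}
Each point of $P$ has a color, and at least $k$ colors occur. A set is \emph{colorful} if its points have pairwise different colors. We assume $n\ge2$ and charge unit time for evaluating a distance.

\paragraph{Balls, doubling dimension, and aspect ratio.}
Write $B(p,r)=\{u\in X:D(p,u)<r\}$. The set $P$ has \emph{doubling dimension} $d$ if, for all $p\in X$ and $r>0$, at most $2^d$ balls of radius $r$ suffice to cover $B(p,2r)\cap P$. Applying this $m$ times covers $B(p,2^mr)\cap P$ by at most $2^{md}$ balls of radius $r$.

Let $D_{\min}$ and $D_{\max}$ be the least and greatest distances between distinct points of $P$, and let $\Delta\ge2$ be an upper bound on $D_{\max}/D_{\min}$. Throughout,
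\[
c=\frac{\alpha+1}{\alpha-1},\qquad K=1+\frac{c+1}{\epsilon},\qquad J=\lceil\log_\alpha(K\Delta)\rceil=O\Big(\log_\alpha\frac\Delta\epsilon\Big).
\]
As in~\cite{AIK25}, hidden constants may depend on $\alpha$. Section~\ref{sec:further} removes this dependence from Theorem~\ref{thm:color}.

\section{Algorithm for Colorful NN}

\paragraph{Intuition behind the proof.}
Think of the current solution as $k$ tokens placed on points of $P$. The token that moves must avoid the $k-1$ colors of the others, and the graph is built so that forbidding $k-1$ colors never blocks progress. As a result, each move divides the token's \emph{excess} $D(q,p)-cR$ by at least $\alpha$. While the token is too far from $q$, its excess lies between $D_{\min}/K$ and $D_{\max}$, wherever $q$ is. So each token needs only $J$ moves.

\subsection{The Preprocessing Algorithm}\label{sec:pre}

Algorithm~\ref{alg:index} restates the construction of~\cite{AIK25}. For every $p$ it partitions $P$ into \emph{bags}, and joins $p$ to a few \emph{representatives} of each bag. The first bag is $\{p\}$, so $p$ is its own out-neighbor.

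\begin{algorithm}[ht]
\caption{Indexing for colorful NN~\cite{AIK25}}\label{alg:index}
\begin{algorithmic}[1]
\FOR{each $p\in P$}
\STATE $L\gets P$
\WHILE{$L\ne\emptyset$}
\STATE Let the \emph{center} $u$ be a point of $L$ nearest to $p$.
\STATE Remove from $L$ the bag $\{v\in L: D(u,v)\le D(p,u)/(2\alpha)\}$.
\STATE Scan the bag by distance from $p$, starting at $u$. Select the first point of each color, until $k$ points are selected or the bag ends.\label{line:rep}
\STATE Add edges from $p$ to the selected points, the representatives of the bag.
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:bags}
Fix $p\in P$.
\begin{enumerate}
\item[(a)] If $v$ and $x$ lie in the same bag of $p$, then $D(v,x)\le D(p,x)/\alpha$.
\item[(b)] The point $p$ has $O((8\alpha)^d\log\Delta)$ bags.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both points are within $D(p,u)/(2\alpha)$ of the center $u$, and $D(p,u)\le D(p,x)$.

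(b) Choose $\lambda\in(1,2]$ so that $4\alpha\lambda$ is a power of two. Centers $u$ with $r\le D(p,u)<\lambda r$ are pairwise more than $r/(2\alpha)$ apart, so a ball of radius $r/(4\alpha)$ contains at most one of them. At most $(4\alpha\lambda)^d\le(8\alpha)^d$ such balls cover $B(p,\lambda r)\cap P$. The values $r=\lambda^iD_{\min}$ with $0\le i\le\log_\lambda\Delta$ account for all centers except $p$.
\end{proof}

\subsection{The Search Algorithm}\label{sec:search}

\begin{algorithm}[ht]
\caption{Search for colorful NN~\cite{AIK25}}\label{alg:search}
\begin{algorithmic}[1]
\STATE $S\gets$ any colorful set of $k$ points, stored in advance.
\FOR{$T$ steps}
\STATE Remove from $S$ a point $p$ farthest from $q$.
\STATE Among the out-neighbors of $p$ whose color does not occur in $S$, add to $S$ one nearest to $q$.
\ENDFOR
\RETURN $S$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[One hop]\label{lem:hop}
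Let $F$ be a set of fewer than $k$ colors. Suppose that some $x\in P$ has a color outside $F$ and $D(q,x)\le R$. Then every $p\in P$ has an out-neighbor $v$ with a color outside $F$ and
\begin{equation}\label{eq:step}
D(q,v)\le R+\frac{D(q,p)+R}{\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Take the bag of $p$ containing $x$. Its representatives carry all the colors of the bag, or else $k$ colors. Either way, one of them, $v$, has a color outside $F$. By Lemma~\ref{lem:bags}(a), $D(q,v)\le R+D(p,x)/\alpha$, and $D(p,x)\le D(q,p)+R$.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
Suppose that some $x\in P$ has $D(q,x)\le R$. Place any number $k\ge 1$ of tokens on points of $P$. In each step, a token farthest from $q$ moves from its point $p$ to a point $v\in P$ satisfying~\eqref{eq:step}. Then after $kJ$ or more steps, all tokens are within $(c+\epsilon)R$ of $q$.
\end{lemma}
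\begin{proof}
Put $e(p)=D(q,p)-cR$, and call $p$ \emph{far} if $e(p)>\epsilon R$. Since $c=1+(c+1)/\alpha$, inequality~\eqref{eq:step} says exactly that $e(v)\le e(p)/\alpha$. In particular, a token that is not far never becomes far.

If $p$ is far, the triangle inequality and $R<e(p)/\epsilon$ give
\begin{equation}\label{eq:window}
0<e(p)\;\le\;D(p,x)\;\le\;e(p)+(c+1)R\;<\;K\,e(p).
\end{equation}
Thus $p\ne x$, and $D_{\min}/K<e(p)\le D_{\max}$. As $D_{\max}/\alpha^J\le D_{\min}/K$, no token is far after it has moved $J$ times. But as long as some token is far, the token that moves is far. This can last for at most $kJ$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
In any step, let $F$ be the $k-1$ colors of $S\setminus\{p\}$. Since $k$ colors occur within distance $R$ of $q$, Lemma~\ref{lem:hop} applies, and the point added to $S$ satisfies~\eqref{eq:step}. The set $S$ stays colorful, and by Lemma~\ref{lem:descent} any $T\ge kJ$ suffices.

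By Lemma~\ref{lem:bags}(b), every out-degree is $O(k(8\alpha)^d\log\Delta)$, which gives the space bound. If $S$ is kept in a heap and its colors in a search tree, a step costs $O(\log 2k)$ per out-neighbor of $p$.
\end{proof}

\subsection{Further Consequences}\label{sec:further}

Theorem~\ref{thm:color} is now proved. We record two additions that go beyond the analysis in~\cite{AIK25}.

\paragraph{A faster search in the same graph.}
Lemma~\ref{lem:hop} holds for every $F$ at the same point $p$. So it is enough to move one token, and to read the whole answer from its last neighborhood.

\begin{corollary}\label{cor:fast}
Let $R_i$ be the least radius within which $i$ colors occur around $q$. Using $G$, one can find a colorful set $\{v_1,\dots,v_k\}$ with $D(q,v_i)\le(c+\epsilon)R_i$ for all $i$, in total time $\tilde O(k(8\alpha)^d\log\Delta\cdot\log_\alpha\frac\Delta\epsilon)$.
\end{corollary}
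\begin{proof}
Start anywhere, and move $J$ times to an out-neighbor nearest to $q$. By Lemma~\ref{lem:hop} with $F=\emptyset$ and Lemma~\ref{lem:descent} with one token, the final point $p$ has $D(q,p)\le(c+\epsilon)R_1$. Sort its out-neighbors by distance from $q$, and let $v_i$ be the first one whose color differs from those of $v_1,\dots,v_{i-1}$. Forbidding these $i-1$ colors in Lemma~\ref{lem:hop} shows that $v_i$ exists and that
\[
D(q,v_i)\le R_i+(c+\epsilon+1)R_i/\alpha\le(c+\epsilon)R_i .
\]
The search scans $J$ neighborhoods and sorts one.
\end{proof}

\paragraph{Constants independent of $\alpha$.}
Our $J$ contains a factor $1/(\alpha-1)$ inside the logarithm, as does the step count in the original proof. In fact $T=k\lceil\log_\alpha(5\Delta/\epsilon)\rceil$ always suffices. If $k\ge2$, then $R\ge D_{\min}/2$, so far points have $e(p)>\epsilon D_{\min}/2$, and $K$ can be replaced by $2/\epsilon$. If $k=1$, the representative is the center, so~\eqref{eq:step} holds with $2\alpha$ in place of $\alpha$. For that parameter, $c$ is smaller and $K<5/\epsilon$.

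The constant in Lemma~\ref{lem:bags}(b) can also be made absolute. Let $t=\log_2\lambda$. If $t\ge1/d$, then $(4\alpha\lambda)^d/t=(8\alpha)^d2^{-(1-t)d}/t\le2(8\alpha)^d$. Otherwise, run the proof with $2\lambda$ in place of $\lambda$, and use $(8\alpha\lambda)^d\le2(8\alpha)^d$. Either way there are at most $1+2(8\alpha)^d(1+\log_2\Delta)$ bags.

\appendix

\section{Algorithms for the General Case}\label{sec:general}

Lemmas~\ref{lem:bags} and~\ref{lem:descent} do not involve colors. So for a general diversity metric, only Lemma~\ref{lem:hop} needs a substitute.

\subsection{Additional Preliminaries and the Main Theorems}

Let $\rho$ be a pseudometric on $P$, let $B_\rho(x,r)=\{y\in P:\rho(x,y)<r\}$, and let $1\le k'\le k$.

\begin{definition}
For $C>0$, a set $S$ is \emph{$(k',C)$-diverse} if $|B_\rho(x,C)\cap S|\le k'$ for every $x\in S$.
\end{definition}

This property survives passing to a subset or decreasing $C$. The next two statements are Theorems~A.5 and~A.6 of~\cite{AIK25}. They refer to the algorithms of Section~\ref{sec:genalg}. Both assume that some $(k',C)$-diverse set $O\subseteq P$ of $k$ points lies within distance $R$ of $q$.

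\begin{theorem}[Primal]\label{thm:primal}
Given $C$, the primal search finds a $(k',C/12)$-diverse set of $k$ points within $(c+\epsilon)R$ of $q$, in $kJ=O(k\log_\alpha\frac\Delta\epsilon)$ steps. A step takes time $O((k^3/k')(8\alpha)^d\log\Delta)$, and the graph takes space $O(n(k/k')(8\alpha)^d\log\Delta)$.
\end{theorem}

\begin{theorem}[Dual]\label{thm:dual}
Given $R$, the dual search finds a $(k',C/24)$-diverse set of $k$ points within $(c+\epsilon)R$ of $q$. It uses at most $1+\log_2(4C_0/C)$ rounds, where $C_0$ is the diversity of its starting set. A round takes time $O((k^4/k')(8\alpha)^d\log^2\frac\Delta\epsilon)$.
\end{theorem}

The logarithmic number of rounds is not displayed in the $\tilde O$ bound of~\cite{AIK25}, whose algorithm performs the same rounds.

\subsection{Algorithm}\label{sec:genalg}

The following three procedures are from~\cite{AIK25}. We make the rounding of $k/k'$ explicit.

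\paragraph{Preprocessing.}
Change line~\ref{line:rep} of Algorithm~\ref{alg:index} to Gonzalez's rule~\cite{Gon85}. Select any point of the bag. Then keep selecting a new point whose $\rho$-distance to the selected set is largest, until $\lceil k/k'\rceil$ points are selected or the bag is exhausted.

\paragraph{Primal search.}
Start from any $(k',C/12)$-diverse set $S$ of $k$ points. In each step, let $p\in S$ be farthest from $q$ and put $Y=S\setminus\{p\}$. The \emph{candidates} are the points of $S$ and their out-neighbors. Replace $p$ by the candidate $v\notin Y$ nearest to $q$ for which $Y\cup\{v\}$ is $(k',C/12)$-diverse. The point $p$ itself always qualifies.

\paragraph{Dual search.}
Assume $k'<k$, since otherwise every set of $k$ points is diverse and the primal search suffices. Start from a $(k',C_0)$-diverse set $S$ of $k$ points, where no $k$ points of $P$ are $(k',C')$-diverse for any $C'>4C_0$. Put $\bar C=4C_0$. While some point of $S$ is farther than $(c+\epsilon)R$ from $q$, perform a \emph{round}: halve $\bar C$, and apply $kJ$ primal steps to $S$ with $\bar C$ in place of $C$.

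\medskip
The starting sets do not depend on the query. We show below how to compute them.

\subsection{Analysis of the Primal Algorithm}

Given a set $Y\subseteq P$, call a point $x$ \emph{$r$-free} if $|B_\rho(x,r)\cap Y|<k'$. Every $\rho$-ball of radius $r$ that contains $x$ lies inside $B_\rho(x,2r)$. Hence
\begin{equation}\label{eq:free}
\text{if $Y$ is $(k',r)$-diverse and $x$ is $2r$-free, then $Y\cup\{x\}$ is $(k',r)$-diverse.}
\end{equation}

The next proof ends with a classical count of edges by reciprocal degrees; see~\cite[Proposition~1.3]{BM08}.

\begin{lemma}[Exchange]\label{lem:exchange}
If $O$ is $(k',C)$-diverse and $|Y|<|O|$, then some $x\in O\setminus Y$ is $C/2$-free.
\end{lemma}
\begin{proof}
Suppose not. Join $x\in O\setminus Y$ to $y\in Y\setminus O$ whenever $\rho(x,y)<C/2$. Every $x\in O\setminus Y$ has
\[
|B_\rho(x,C/2)\cap Y|\ge k'\ge|B_\rho(x,C)\cap O|.
\]
Any point of $O\cap Y$ counted on the left is also counted on the right. Removing $O\cap Y$ therefore leaves $\deg x\ge|B_\rho(x,C)\cap(O\setminus Y)|\ge1$. If $xy$ is an edge, all neighbors of $y$ lie in $B_\rho(x,C)\cap(O\setminus Y)$, so $\deg y\le\deg x$. Summing over the edges,
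\[
|O\setminus Y|=\sum_{xy}\frac1{\deg x}\le\sum_{xy}\frac1{\deg y}\le|Y\setminus O|,
\]
which contradicts $|Y|<|O|$.
\end{proof}

This also supplies the starting set. Scan $P$ once, adding a point whenever the set stays $(k',C/4)$-diverse, and stop at $k$ points. If the scan ended with a smaller set $Y$, then Lemma~\ref{lem:exchange} and~\eqref{eq:free} would give a point outside $Y$ that the scan should have added.

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
Consider a step, with $Y=S\setminus\{p\}$. Lemma~\ref{lem:exchange} gives a $C/2$-free point $x\in O\setminus Y$. As in~\cite{AIK25}, let $w$ be a point of $S$ nearest to $x$ in the metric $D$, and take the bag of $w$ containing $x$.

Some representative $v$ of this bag is $C/6$-free. Indeed, a representative with $\rho(v,x)<C/3$ will do, because then $B_\rho(v,C/6)\subseteq B_\rho(x,C/2)$. If there is none, then $x$ was never selected. So there are $\lceil k/k'\rceil$ representatives, and they are pairwise at least $C/3$ apart, since each one after the first was preferred to $x$. Their $\rho$-balls of radius $C/6$ are disjoint and $|Y|<k$, so one of these balls contains fewer than $k'$ points of $Y$.

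By~\eqref{eq:free}, $Y\cup\{v\}$ is $(k',C/12)$-diverse. By Lemma~\ref{lem:bags}(a), $D(v,x)\le D(w,x)/\alpha$. Thus $v$ equals $x$ or is strictly closer to $x$ than all of $S$ is, and so $v\notin Y$. Also $D(w,x)\le D(p,x)\le D(q,p)+R$, so $v$ satisfies~\eqref{eq:step}. The point chosen by the search is at least as close to $q$ as $v$ is, and Lemma~\ref{lem:descent} applies.

By Lemma~\ref{lem:bags}(b), out-degrees are $O((k/k')(8\alpha)^d\log\Delta)$, which gives the space bound. A step computes the counts $|B_\rho(y,C/12)\cap Y|$ for $y\in Y$ in time $O(k^2)$. It then tests each of the $O((k^2/k')(8\alpha)^d\log\Delta)$ candidates in time $O(k)$.
\end{proof}

\subsection{Analysis of the Dual Algorithm}

Since $k'<k$, the largest $C'$ for which some $k$ points are $(k',C')$-diverse is one of the values $\rho(x,y)$. Run the scan above with each positive such value in place of $C$. Let $4C_0$ be the largest value for which it reaches $k$ points. Its output is a valid starting set.

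\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We have $C\le4C_0$, so the claim holds if no round is performed. The set $S$ is $(k',\bar C/12)$-diverse throughout, because $\bar C$ only decreases. By Theorem~\ref{thm:primal}, any round with $\bar C\le C$ is the last one, which bounds the number of rounds. The first round has $\bar C=2C_0\ge C/2$, and every later round follows one with $\bar C>C$. Hence $\bar C\ge C/2$ at the end, and $S$ is $(k',C/24)$-diverse. The time per round is that of $kJ$ primal steps.
\end{proof}

\end{document}
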